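\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ra}{Ra}
\DeclareMathOperator{\diag}{diag}

\title{Necessary and Sufficient Conditions for Stable Optimal Input and State
Estimation of Linear Time-varying Stochastic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the minimum-variance unbiased filter for a linear time-varying
discrete-time system with unknown inputs is uniformly exponentially stable. For
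uniformly positive definite measurement noise and any fixed estimation delay,
this happens if and only if the system passes two finite-window tests: uniform
strong detectability, and a time-varying form of controllability on the unit
circle. No rank condition and no stabilizability are assumed, and the prior
covariance may be singular. For singular measurement noise, the same tests
characterize the filters that are both stable and well-conditioned. We also give
a decay rate with an asymptotically sharp constant, and an exact condition for
the bias to be square summable when only the first test holds.
\end{abstract}

\section{Introduction}

Faults, attacks and the actions of other agents enter a dynamical system as
inputs for which no statistical model is available. A natural requirement on an
estimator is then that it be unbiased for every input sequence and, subject to
this, have the least variance. Such an estimator need not be stable: it may
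forget a wrong initial estimate, or an unmodeled disturbance, slowly or not at
all. For time-invariant systems, stability can be read off from invariant zeros.
This paper gives the corresponding criterion for time-varying systems.

\emph{Literature review.}
Minimum-variance unbiased filtering with unknown inputs goes back to Kitanidis
\cite{Kit} and was developed further in \cite{GDM,Cheng}. Yong, Zhu and Frazzoli
\cite{YZF} unified these designs in the filter ULISE, which accepts any direct
feedthrough matrix subject to one rank condition. They proved that ULISE is
optimal among linear estimators. For time-varying systems, they gave sufficient
conditions for its exponential stability, namely uniform detectability and
stabilizability, in the sense of Anderson and Moore \cite{AM}, of an auxiliary
system. The rank condition can be relaxed by delaying the estimate
\cite{SH,YZFdelay,GS}. Abooshahab et al.\ \cite{AABH} proved necessary and
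sufficient stability conditions for time-invariant systems under rank and
reachability assumptions; for time-varying systems their conditions are
sufficient. In continuous time, Tranninger et al.\ \cite{Tran} characterized the
time-varying systems that admit some stable observer, under a uniform rank
assumption.

It is known from Kalman filtering of time-invariant systems that stabilizability
is not necessary \cite{dSGG}. Recently, Rawlings, Quah and M\"uller \cite{RQM}
characterized asymptotic stability of the Kalman filter for time-invariant systems
with a semidefinite prior, and left the exponential case for later work.
Stabilizing solutions of time-varying Riccati equations are studied in
\cite{DeN,HI}. We know of no necessary and sufficient condition for the stability
of the optimal filter of a time-varying system with unknown inputs.

\emph{Contributions.}
Our main result, Theorem~\ref{thm:stable}, is such a condition. Compared with the
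stability theorem of \cite{YZF}, it removes the rank condition, admits any delay,
replaces stabilizability by a condition that is also necessary, and allows
correlated and singular noise. The nonzero singular values of the feedthrough
matrix may even tend to zero. Theorem~\ref{thm:rate} bounds the decay rate by a
formula in two constants, in which neither the dimensions nor the delay appear,
and shows that the formula is asymptotically sharp. Theorem~\ref{thm:exist} shows
that our detectability test decides whether any estimator, linear or not, has
bounded worst-case error. Theorem~\ref{thm:bias} describes what remains of
stability when only that test holds.

Several of our tools are borrowed. We use the duality of estimation and control
\cite{Kal}, parity relations \cite{CW}, and cutoff arguments familiar from the
theory of dichotomies \cite{Cop}. Conjugation by exponential weights is due to
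Combes and Thomas \cite{CT}; see \cite{GSS} for its use in optimal control. The
recursion of Section~\ref{sec:filter} is a normalized relative of diffuse and
descriptor Kalman filters \cite{AK,NWL}. Its minimax property is the classical
limit-of-Bayes argument, applied to the infinite-variance limit of \cite{BHA}.

\emph{Notation.}
The Euclidean and spectral norms are written $|\cdot|$. The pseudoinverse, range
and rank of $M$ are $M^\dagger$, $\Ra(M)$ and $\rk M$; empty matrices are allowed.
The letter $c$ stands for finite constants that may change from line to line, but
do not depend on time indices or on the vectors and sequences being estimated.

\section{Problem Statement}

For $k\ge0$, let
\begin{equation}\label{eq:sys}
\begin{aligned}
x_{k+1}&=A_kx_k+B_ku_k+G_kd_k+w_k,\\
y_k&=C_kx_k+D_ku_k+H_kd_k+v_k,
\end{aligned}
\end{equation}
with state $x_k\in\R^n$, measurement $y_k\in\R^l$, known input $u_k$, and an
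arbitrary deterministic unknown input $d_k\in\R^p$. Given a prior estimate
$\hat x_0$, put $\nu_{-1}:=x_0-\hat x_0$ and $\nu_k:=(w_k,v_k)$. The $\nu_j$ have
zero mean and are mutually uncorrelated, with covariances
\[
W_{-1}=P_0\succeq0,\qquad
W_k=\begin{bmatrix}Q_k&S_k\\S_k^\top&R_k\end{bmatrix}\succeq0 .
\]
Our only standing assumption on these matrices and those in \eqref{eq:sys} is that
they are known and bounded in $k$. A common scaling of the covariances does not
affect optimality, so we normalize them to $W_j\preceq I$.

Fix an integer $L\ge0$. An estimator \emph{with delay $L$} estimates $x_k$, or
$d_{k-1}$ for $k\ge1$, from $y_0,\dots,y_{k+L}$. The setting of \cite{YZF} is
$L=0$. The estimator is \emph{linear} if it is affine in the measurements, and
\emph{unbiased} if its error has zero mean for every input sequence. It is
\emph{optimal} if it has the least error covariance among linear unbiased
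estimators. The error of a linear unbiased estimator is a linear function of the
disturbances,
\[
\tilde x_k=\sum_{j=-1}^{k+L}\Psi_{k,j}\nu_j ,
\]
and likewise for the input.

\begin{defn}[Exponential stability]\label{def:stab}
A linear unbiased estimator is \emph{exponentially stable} if there are
$\kappa<\infty$ and $\rho\in(0,1)$ such that
$|\Psi_{k,j}|\le\kappa\rho^{k-j}$ for all $k$ and $-1\le j\le k+L$.
\end{defn}

This notion is uniform in time and independent of the realization. It implies that
the error covariance is bounded and that the bias $\Psi_{k,-1}b$ caused by an
initial bias $b$ decays exponentially. Section~\ref{sec:ulise} compares it with the
usual notion for ULISE. We address the following problem:

\noindent\emph{Characterize, in terms of the system matrices and the noise
covariances, the systems \eqref{eq:sys} whose optimal estimator with delay $L$ is
exponentially stable, and find its rate of decay.}

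\section{Preliminary Material}

\subsection{Adjoint Description of Estimators}

A \emph{sequence} is a family $\xi=(\xi_j)_{j\ge-1}$, finitely supported unless
stated otherwise, with entries
\[
\xi_{-1}=\lambda_0\in\R^n,\qquad
\xi_j=(\lambda_{j+1},\mu_j)\in\R^n\times\R^l\quad(j\ge0).
\]
Entries with index below $-1$ are zero. We say that $\xi$ has \emph{horizon} $t$ if
$\xi_j=0$ for $j>t$. We write $\xi^{<k}$ for $\xi$ with the entries $j\ge k$ set to
zero. Let $\|\xi\|^2:=\sum_j|\xi_j|^2$ and
$\langle\xi,\xi'\rangle_W:=\sum_j\xi_j^\top W_j\xi'_j$. The associated seminorm
satisfies $\|\xi\|_W\le\|\xi\|$. For $j\ge0$, define the residuals
\[
r_j(\xi):=\lambda_j-A_j^\top\lambda_{j+1}-C_j^\top\mu_j,\qquad
s_j(\xi):=-G_j^\top\lambda_{j+1}-H_j^\top\mu_j ,
\]
and let
\[
\est(\xi):=\lambda_0^\top\hat x_0+\sum_{j\ge0}
\big(\lambda_{j+1}^\top B_ju_j-\mu_j^\top(y_j-D_ju_j)\big).
\]
Multiplying the two lines of \eqref{eq:sys} by $\lambda_{k+1}^\top$ and
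$\mu_k^\top$ and summing gives
\begin{equation}\label{eq:dual}
\sum_{j\ge0}\big(r_j(\xi)^\top x_j+s_j(\xi)^\top d_j\big)-\est(\xi)
=\sum_{j\ge-1}\xi_j^\top\nu_j .
\end{equation}
For scalars $\chi_j$, the sequence $\chi\xi:=(\chi_j\xi_j)$ satisfies
\begin{equation}\label{eq:prod}
r_j(\chi\xi)=\chi_jr_j(\xi)+(\chi_{j-1}-\chi_j)\lambda_j,\qquad
s_j(\chi\xi)=\chi_js_j(\xi).
\end{equation}

Three kinds of sequences will occur.
\begin{itemize}
\item An \emph{adjoint trajectory} with horizon $t$ has $s=0$ and $r_j=0$ for
$j\le t$. Its only remaining residual is $r_{t+1}=\lambda_{t+1}$.
\item A \emph{parity relation} has $r=0$ and $s=0$. Those with horizon $t$ form a
space $\cP_t$, which is $\{0\}$ for $t<0$.
\item A \emph{weight} for $f^\top x_k+g^\top d_{k-1}$ has horizon $k+L$, residuals
$r_k=f$ and $s_{k-1}=g$, and all other residuals zero. For $k=0$ we take $g=0$.
\end{itemize}

\begin{lem}\label{lem:weights}
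The linear unbiased estimators of $f^\top x_k+g^\top d_{k-1}$ with delay $L$ are
exactly the $\est(\xi)$ with $\xi$ a weight. The error is $\sum_j\xi_j^\top\nu_j$
and has variance $\|\xi\|_W^2$. A weight is optimal if and only if it is
$W$-orthogonal to $\cP_{k+L}$.
\end{lem}
\begin{proof}
Given a linear estimator, let $-\mu_j^\top$ be its coefficient of $y_j$. Define the
$\lambda_j$ backwards from $\lambda_{k+L+1}=0$, so that $r_k=f$ and all other $r_j$
vanish. Let $\bar g_{k-1}=g$ and $\bar g_j=0$ otherwise. By \eqref{eq:dual}, the
error is
\begin{equation}\label{eq:err}
\text{constant}+\sum_j(\bar g_j-s_j(\xi))^\top d_j+\sum_j\xi_j^\top\nu_j .
\end{equation}
It has zero mean for all $d$ exactly when $s(\xi)=\bar g$ and the constant is zero.
The last claim holds because the weights form a translate of $\cP_{k+L}$.
\end{proof}

In particular, a state estimator assigns to $f^\top x_k$ the weight with entries
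$\Psi_{k,j}^\top f$.

\subsection{Strong Detectability and Controllability on the Unit Circle}

A \emph{noise-free trajectory} solves \eqref{eq:sys} on an interval with $u=0$,
$w=0$ and $v=0$, for any initial state and unknown input. A \emph{disturbed
trajectory} solves \eqref{eq:sys} from time $0$ with $u=0$ and $\hat x_0=0$, for any
deterministic $d$ and $\nu$.

\begin{defn}[Uniform strong detectability]\label{def:det}
The system is \emph{uniformly strongly detectable with delay $L$} if there are an
integer $M\ge1$ and $\gamma<\infty$ such that, for all $k\ge0$, every noise-free
trajectory on $[\max(k-M,0),k+L]$ satisfies
\begin{equation}\tag{D}\label{eq:D}
|x_k|^2\le
\begin{cases}
\frac14|x_{k-M}|^2+\gamma\sum_{j=k-M}^{k+L}|y_j|^2,&k\ge M,\\[3pt]
\gamma|x_0|^2+\gamma\sum_{j=0}^{k+L}|y_j|^2,&k<M .
\end{cases}
\end{equation}
\end{defn}

\begin{defn}[Uniform controllability on the unit circle]\label{def:con}
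The system is \emph{uniformly controllable on the unit circle} if there are an
integer $M\ge1$ and $\gamma<\infty$ such that, for all $k\ge-1$,
\begin{equation}\tag{C}\label{eq:C}
|\xi_k|^2\le\tfrac14\big(|\xi_{k-M}|^2+|\xi_{k+M}|^2\big)
+\gamma\sum_{|j-k|\le M}\xi_j^\top W_j\xi_j
\end{equation}
whenever $s_j(\xi)=0$ for $k-M\le j\le k+M$ and $r_j(\xi)=0$ for $k-M<j\le k+M$.
Conditions with $j<0$ are void.
\end{defn}

Without the term in $\xi_{k-M}$, \eqref{eq:C} would be a stabilizability test of the
type used in \cite{AM}. That term permits modes that are not excited by noise to be
unstable. The prior $P_0$ enters through the windows that contain $j=-1$.

\begin{defn}[Regularity]\label{def:reg}
The system is \emph{regular} if $|\mu_k|\le c\,(|\lambda_{k+1}|+\|\xi\|_W)$ for all
$k\ge0$ and all adjoint trajectories $\xi$ with horizon $k$.
\end{defn}

Regularity is automatic when $R_k\succeq\epsilon I$ for some $\epsilon>0$, because
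then
\begin{equation}\label{eq:Rpos}
\sqrt\epsilon\,|\mu_k|\le|W_k^{1/2}(0,\mu_k)|\le|W_k^{1/2}\xi_k|+|\lambda_{k+1}| .
\end{equation}
In general, it says that the filter recursion is well-conditioned
(Remark~\ref{rem:reg}). The next two lemmas turn the window tests into global
inequalities.

\begin{lem}\label{lem:alpha}
\begin{enumerate}[(a)]
\item If \eqref{eq:D} holds, there is $\alpha\ge1$ such that, for all $k$, every
disturbed trajectory with $y_0=\dots=y_{k+L}=0$ satisfies
\begin{equation}\label{eq:alpha}
\sum_{j=0}^k|x_j|^2\le\alpha^2\sum_{j=-1}^{k+L}|\nu_j|^2 .
\end{equation}
\item If \eqref{eq:alpha} holds, then for every $\bar f=(f_0,\dots,f_k)$ there is a
sequence $h$ with horizon $k+L$ such that $s(h)=0$, $r_j(h)=f_j$ for $j\le k$,
$r_j(h)=0$ for $j>k$, and $\|h\|\le\alpha\|\bar f\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $i\le k$. Compare the given trajectory with the noise-free one that has the
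same state at time $\max(i-M,0)$ and the same unknown input. Since the system
matrices are bounded, \eqref{eq:D} gives
\[
|x_i|\le\tfrac12|x_{i-M}|+c\Big(\sum_{j=i-M}^{i+L}|\nu_j|^2\Big)^{1/2},
\]
where $x_{i-M}:=0$ for $i<M$ and $\nu_j:=0$ for $j<-1$. Take $\ell^2$ norms over
$0\le i\le k$ and absorb the first term on the right.

(b) The vectors $(\nu_{-1},\dots,\nu_{k+L})$ that occur in disturbed trajectories
with $y_0=\dots=y_{k+L}=0$ form a subspace. By \eqref{eq:alpha}, the functional
$\nu\mapsto\sum_{j\le k}f_j^\top x_j$ is well defined on it and has norm at most
$\alpha\|\bar f\|$. Write it as $\sum_jh_j^\top\nu_j$ with
$\|h\|\le\alpha\|\bar f\|$. By \eqref{eq:dual},
\[
\sum_j\big(r_j(h)^\top x_j+s_j(h)^\top d_j\big)=\sum_{j\le k}f_j^\top x_j
\]
on all these trajectories. Every choice of $x_0,\dots,x_{k+L+1}$ and
$d_0,\dots,d_{k+L}$ occurs, for a suitable $\nu$. Comparing coefficients finishes
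the proof.
\end{proof}

\begin{lem}\label{lem:beta}
\begin{enumerate}[(a)]
\item If \eqref{eq:C} holds, there is $\beta\ge1$ such that
\begin{equation}\label{eq:beta}
\|\pi\|\le\beta\|\pi\|_W\quad\text{for every parity relation }\pi .
\end{equation}
\item If \eqref{eq:alpha} and \eqref{eq:beta} hold, then
\begin{equation}\label{eq:apriori}
\|\xi\|\le\beta\|\xi\|_W+2\alpha\beta\|r(\xi)\|\quad\text{whenever }s(\xi)=0 .
\end{equation}
Moreover, the system is regular and satisfies \eqref{eq:C}.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Summing \eqref{eq:C} over $k$ gives
$\|\pi\|^2\le\frac12\|\pi\|^2+(2M+1)\gamma\|\pi\|_W^2$.

(b) Lemma~\ref{lem:alpha}(b), with $k$ large, gives $h$ such that $\xi-h$ is a parity
relation and $\|h\|\le\alpha\|r(\xi)\|$. Hence
$\|\xi\|\le\beta\|\xi-h\|_W+\|h\|$, which implies \eqref{eq:apriori}. Applied to
adjoint trajectories, \eqref{eq:apriori} gives regularity.

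Now let $\xi$ be as in Definition~\ref{def:con}, and set its entries outside
$[k-M,k+M]$ to zero. Then $s=0$, and only $r_{k-M}$ and $r_{k+M+1}$ can be nonzero.
So $\|\xi\|\le\beta\|\xi\|_W+c(|\xi_{k-M}|+|\xi_{k+M}|)$, with $c$ independent of $M$.
For $\chi_j=\max(1-|j-k|/M,0)$, equation \eqref{eq:prod} gives
$\|r(\chi\xi)\|\le\|\xi\|/M$. Therefore
\[
|\xi_k|\le\|\chi\xi\|\le\beta\|\xi\|_W+\frac{2\alpha\beta}{M}\|\xi\|
\le c\|\xi\|_W+\frac cM\big(|\xi_{k-M}|+|\xi_{k+M}|\big).
\]
Squaring and taking $M$ large gives \eqref{eq:C}.
\end{proof}

\section{Algorithm and Stability Theorems for Minimum-variance Unbiased Input and
State Estimation}\label{sec:filter}

Without a rank condition, the past measurements may determine some components of
$x_k$ very poorly or not at all. The filter therefore propagates an estimate
$\zeta_k$ of $T_kx_k$, where $T_k$ has at most $n$ rows and is scaled so that the
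error covariance is $I-T_kT_k^\top$. It starts from $T_0=(I+P_0)^{-1/2}$ and
$\zeta_0=T_0\hat x_0$, and has three steps.

\emph{Gain Computation.}
Let the columns of $Z_k$ be an orthonormal basis of
\[
\cK_k:=\{(a,\lambda,\mu):\ T_k^\top a=A_k^\top\lambda+C_k^\top\mu,\ \
G_k^\top\lambda+H_k^\top\mu=0\},
\]
and set
\[
\Omega_k:=\diag\big(I-T_kT_k^\top,\ W_k+\diag(I_n,0)\big),\quad
\Theta_k:=Z_k^\top\Omega_kZ_k,\quad
N_k:=(\Theta_k^\dagger)^{1/2}Z_k^\top .
\]
Partition $N_k=[N_k^a\ \ N_k^\lambda\ \ N_k^\mu]$ conformably with
$(a,\lambda,\mu)$. Let the columns of $U_k$ be an orthonormal basis of
$\Ra(N_k^\lambda)$, and put
\[
\begin{bmatrix}F_k&T_{k+1}&K_k\end{bmatrix}:=U_k^\top N_k .
\]

\emph{Time and Measurement Update.}
\begin{equation}\label{eq:filter}
\zeta_{k+1}=F_k\zeta_k+T_{k+1}B_ku_k-K_k(y_k-D_ku_k).
\end{equation}

\emph{Input and State Estimation.}
To estimate $f^\top x_k+g^\top d_{k-1}$, let $i=\max(k-1,0)$ and minimize
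\begin{equation}\label{eq:ls}
a^\top(I-T_iT_i^\top)a+\sum_{j=i}^{k+L}\xi_j^\top W_j\xi_j
\end{equation}
over $a,\xi_i,\dots,\xi_{k+L}$. The constraints are that, with
$\lambda_i:=T_i^\top a$, the residuals $r_j$ and $s_j$ for $j\ge i$ are those of a
weight. The estimate is
\begin{equation}\label{eq:out}
a^\top\zeta_i+\sum_{j=i}^{k+L}
\big(\lambda_{j+1}^\top B_ju_j-\mu_j^\top(y_j-D_ju_j)\big).
\end{equation}
This least squares problem has bounded size, and its minimizer of least norm is
linear in $(f,g)$.

We now state the results, which are proven in Section~\ref{sec:analysis}.

\begin{lem}[Global optimality]\label{lem:opt}
Problem \eqref{eq:ls} is feasible if and only if $f^\top x_k+g^\top d_{k-1}$ has a
linear unbiased estimator with delay $L$. In that case \eqref{eq:out} is optimal,
and its error variance is the minimum of \eqref{eq:ls}. If the disturbances are
jointly Gaussian, every measurable estimator with delay $L$ has a worst-case (over
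$d$) mean squared error at least equal to this minimum, which is $+\infty$ in the
infeasible case.
\end{lem}

\begin{thm}[Existence of a stable filter]\label{thm:exist}
For each $L\ge0$, the following are equivalent:
\begin{enumerate}[(i)]
\item The system is uniformly strongly detectable with delay $L$.
\item Some linear unbiased state estimator with delay $L$ is exponentially stable.
\item For jointly Gaussian disturbances with $W_j=I$, some measurable state
estimator with delay $L$ has a mean squared error that is bounded uniformly in $k$
and $d$.
\end{enumerate}
\end{thm}

\begin{thm}[Stability of the optimal filter]\label{thm:stable}
For each $L\ge0$, the following are equivalent:
\begin{enumerate}[(i)]
\item The system is uniformly strongly detectable with delay $L$ and uniformly
controllable on the unit circle.
\item The system is regular, and the optimal state estimator with delay $L$ exists
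and is exponentially stable.
\end{enumerate}
In particular, if $R_k\succeq\epsilon I$ for some $\epsilon>0$, the optimal state
estimator exists and is exponentially stable if and only if \eqref{eq:D} and
\eqref{eq:C} hold.

Under (i), the gains in \eqref{eq:filter} and in the state estimate \eqref{eq:out}
are bounded, and $|F_{t-1}\cdots F_j|\le c\rho_1^{\,t-j}$ for some $\rho_1<1$ and
all $t>j\ge0$. The optimal input estimator then exists and is exponentially stable
if and only if $G_k^\top G_k+H_k^\top H_k$ is uniformly positive definite.
\end{thm}

\begin{thm}[Rate of decay]\label{thm:rate}
Let \eqref{eq:alpha} and \eqref{eq:beta} hold with $\alpha,\beta\ge1$. Then the
optimal state estimator with delay $L$ satisfies Definition~\ref{def:stab} with
\[
\kappa=2\alpha(\beta+2)(\beta+5),\qquad \rho=1-\frac1{\alpha\beta+5\alpha+1}.
\]
For all $\alpha,\beta\ge1$, there is a scalar system that satisfies
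\eqref{eq:alpha} and \eqref{eq:beta} with $L=0$, and whose optimal estimator admits
no $\rho<1-1/(\alpha\beta)$.
\end{thm}

Thus the worst case of $1-\rho$ is $(1+O(1/\beta))/(\alpha\beta)$, uniformly in
$\alpha$. The last theorem covers detectable systems for which \eqref{eq:C} may fail.

\begin{thm}[Decay of the bias]\label{thm:bias}
Let \eqref{eq:D} hold. Let $e_k:=\Psi_{k,-1}b$ be the bias of an optimal state
estimator with delay $L$ that is caused by an initial bias $b$.
\begin{enumerate}[(a)]
\item If there is $c_b<\infty$ such that
\begin{equation}\label{eq:b}
|b^\top\pi_{-1}|\le c_b\|\pi\|_W\quad\text{for every parity relation }\pi,
\end{equation}
then $\sum_k|e_k|^2<\infty$. This applies to every $b\in\Ra(P_0)$.
\item If $R_k\succeq\epsilon I$ for some $\epsilon>0$, then \eqref{eq:b} is also
necessary for $\sum_k|e_k|^2<\infty$.
\item Every square summable sequence is dominated by the bias of some scalar system
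that satisfies \eqref{eq:D} with $L=0$ and has $P_0=R_k=1$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{thm:stable} does not decide stability for systems that are not
regular. For these, \eqref{eq:C} is no longer necessary; see
Section~\ref{sec:irregular}.
\end{rem}

\section{Filter Description and Analysis}\label{sec:analysis}

\subsection{Time and Measurement Update}

Given $t\ge0$ and a vector $a$ of the same dimension as $\zeta_t$, put $a_t=a$ and
$a_j=F_j^\top a_{j+1}$ for $0\le j<t$. Let $\xi[t,a]$ be the sequence with horizon
$t-1$ and entries
\[
\xi_{-1}=T_0^\top a_0,\qquad
\xi_j=(T_{j+1}^\top a_{j+1},\,K_j^\top a_{j+1})\quad(0\le j<t).
\]
Then $\lambda_t=T_t^\top a$ and $\xi[t,a]^{<j}=\xi[j,a_j]$. By \eqref{eq:filter},
$\est(\xi[t,a])=a^\top\zeta_t$.

\begin{lem}\label{lem:rec}
For every $t\ge0$:
\begin{enumerate}[(a)]
\item $\xi[t,a]$ is an adjoint trajectory, and
$|a|^2=|T_t^\top a|^2+\|\xi[t,a]\|_W^2$;
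\item every adjoint trajectory with horizon $t-1$ equals $\xi[t,a]+\pi$ for some $a$
and some $\pi\in\cP_{t-1}$;
\item $\xi[t,a]$ is $W$-orthogonal to $\cP_{t-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The case $t=0$ follows from the choice of $T_0$. Assume the claims for $t$. By (a),
$\Omega_t\succeq\diag(0,I_n,0)$, so the gains are well defined. Put
$J:=U_t^\top N_t$. The matrix $N_t\Omega_tN_t^\top$ is the orthogonal projection
onto $\Ra(\Theta_t)$, which contains $\Ra(U_t)$. Hence $J\Omega_tJ^\top=I$. Since
$\Ra(J^\top)\subset\cK_t$, claim (a) follows for $t+1$.

Next, every $z=(a,\lambda,\mu)\in\cK_t$ satisfies
\begin{equation}\label{eq:key}
\lambda=T_{t+1}^\top J\Omega_tz .
\end{equation}
Indeed, write $z=Z_tq$. The right side equals $(N_t^\lambda)^\top N_t\Omega_tz$,
which is the $\lambda$-block of $Z_t\Theta_t^\dagger\Theta_tq$. This vector differs
from $z$ by some $z_0$ with $z_0^\top\Omega_tz_0=0$, and the $\lambda$-block of such
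a $z_0$ is zero.

Let $\xi$ be an adjoint trajectory with horizon $t$. By induction,
$\xi^{<t}=\xi[t,a]+\pi$ with $\pi\in\cP_{t-1}$, and then $z:=(a,\xi_t)\in\cK_t$. By
\eqref{eq:key}, $\xi-\xi[t+1,J\Omega_tz]\in\cP_t$, which is (b). If $\xi\in\cP_t$,
then $\lambda_{t+1}=0$, and so $J\Omega_tz=0$ because $T_{t+1}$ has full row rank.
Claims (a) and (c) for $t$ now give
$\langle\xi[t+1,a'],\xi\rangle_W=a'^\top J\Omega_tz=0$, which is (c).
\end{proof}

\begin{rem}\label{rem:reg}
Let $z=(a,\lambda,\mu)\in\cK_k$. By Lemma~\ref{lem:rec}, $z^\top\Omega_kz$ is the
least value of $|\lambda|^2+\|\xi\|_W^2$ over adjoint trajectories with horizon $k$
and last entry $(\lambda,\mu)$, and every possible last entry arises in this way.
Also $|a|^2\le c|(\lambda,\mu)|^2+z^\top\Omega_kz$. Hence the system is regular if
and only if the matrices $\Theta_k$ are uniformly positive definite.
\end{rem}

\subsection{Global Optimality}

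\begin{proof}[Proof of Lemma~\ref{lem:opt}]
If $\xi$ is a weight, then $\xi^{<i}$ is an adjoint trajectory with horizon $i-1$,
so $\xi^{<i}=\xi[i,a]+\pi$ as in Lemma~\ref{lem:rec}. Subtracting $\pi$ leaves a
weight and does not increase $\|\cdot\|_W$. The weights with $\pi=0$ correspond to
the feasible points of \eqref{eq:ls}. Their variance is \eqref{eq:ls} and their
estimate is \eqref{eq:out}. The first two claims now follow from
Lemma~\ref{lem:weights}.

For the last claim, let $d_0,\dots,d_{k+L}$ be independent $N(0,\sigma^2I)$ vectors,
independent of the disturbances. The worst-case error of any estimator is at least
the Bayes error for this prior. The Bayes estimator is affine, so by \eqref{eq:err}
the Bayes error is
\[
\min\big(\|\xi\|_W^2+\sigma^2\|s(\xi)-\bar g\|^2\big).
\]
The minimum is over sequences with horizon $k+L$, $r_k=f$ and all other $r_j$ zero.
The pairs $((W_j^{1/2}\xi_j)_j,\,s(\xi)-\bar g)$ form a finite-dimensional affine
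space, which is closed. If the minima are at most $m$ for all $\sigma$, then a
subsequence of minimizing pairs converges as $\sigma\to\infty$. The limit belongs to
a weight with $\|\xi\|_W^2\le m$.
\end{proof}

\subsection{Rate of Decay}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\tau=1/(\beta+5)$ and $\varepsilon=\tau/\alpha\le\tau$, so that
$\rho=1/(1+\varepsilon)$. Fix $k$. Let $\mathcal E$ be the space of sequences with
horizon $k+L$, $s=0$, and $r_j=0$ for $j>k$. On $\mathcal E$, define
\[
\cA\xi:=(r_0,\dots,r_k),\qquad\Lambda\xi:=(\lambda_0,\dots,\lambda_k),\qquad
\cA_+:=\cA+\varepsilon\Lambda .
\]
Then $\ker\cA=\cP_{k+L}$ and $\|\Lambda\|\le1$. By Lemma~\ref{lem:alpha}(b), $\cA$ is
onto and $\|\cA^\dagger\|\le\alpha$. In particular, weights exist. Since
$\cA_+\cA^\dagger=I+\varepsilon\Lambda\cA^\dagger$, the operator $\cA_+$ has a right
inverse of norm at most $\alpha/(1-\tau)$.

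Let $\varphi$ be an optimal weight for $f^\top x_k$. Put
$\chi_j=\rho^{-\max(k-j,0)}$ and $\psi=\chi\varphi$. It suffices to prove
$\|\psi\|\le\kappa|f|$. By \eqref{eq:prod}, multiplication by $\chi$ preserves
$\mathcal E$, and
\begin{equation}\label{eq:conj}
\cA\psi=\bar f+(1-\rho)\Lambda\psi,\qquad
r_j(\chi z)=\chi_j(\cA_+z)_j\quad(z\in\mathcal E,\ 0\le j\le k),
\end{equation}
where $\bar f=(0,\dots,0,f)$. If $\cA_+z=0$, then $\chi z\in\cP_{k+L}$, and so
$\langle\psi,z\rangle_W=\langle\varphi,\chi z\rangle_W=0$. Using the right inverse
of $\cA_+$, we conclude that
\begin{equation}\label{eq:test}
|\langle\psi,z\rangle_W|\le\frac{\alpha}{1-\tau}\,\|\psi\|_W\,\|\cA_+z\|
\qquad(z\in\mathcal E).
\end{equation}

Split $\psi=\pi+h$, where $h=\cA^\dagger\cA\psi$ and $\pi\in\cP_{k+L}$. Since
$1-\rho\le\varepsilon$,
\begin{equation}\label{eq:h}
\|h\|\le\alpha|f|+\tau\|\psi\| .
\end{equation}
We apply \eqref{eq:test} to the reflection $z=\pi-h=\psi-2h$, for which the terms of
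first order in $\varepsilon$ cancel. By \eqref{eq:conj},
\[
\cA_+z=-\bar f+(\varepsilon-1+\rho)\Lambda\psi-2\varepsilon\Lambda h .
\]
Since $0\le\varepsilon-1+\rho\le\varepsilon^2$, this and \eqref{eq:h} give
$\alpha\|\cA_+z\|\le(1+2\tau)\alpha|f|+3\tau^2\|\psi\|$. On the other hand,
$\langle\psi,z\rangle_W=\|\pi\|_W^2-\|h\|_W^2$ and
$\|\psi\|_W\le\|\pi\|_W+\|h\|_W$. Hence \eqref{eq:test} yields
\[
\|\pi\|_W\le\|h\|+\frac{(1+2\tau)\alpha|f|+3\tau^2\|\psi\|}{1-\tau}.
\]
Now use \eqref{eq:beta}, \eqref{eq:h} and $\beta\tau/(1-\tau)\le1$:
\begin{align*}
\|\psi\|\le\beta\|\pi\|_W+\|h\|
&\le(\beta+1)\big(\alpha|f|+\tau\|\psi\|\big)+(\beta+3)\alpha|f|+3\tau\|\psi\|\\
&=2(\beta+2)\alpha|f|+(1-\tau)\|\psi\| .
\end{align*}
Thus $\|\psi\|\le\kappa|f|$.

For the lower bound, take $A_k=R_k=P_0=1$, $C_k=1/\alpha$, $Q_k=1/\beta^2$ and
$G_k=H_k=S_k=0$. Zero output means $x_j=-\alpha v_j$, which gives \eqref{eq:alpha}.
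Also $W_j\succeq\beta^{-2}I$, which gives \eqref{eq:beta}. The optimal estimator is
the Kalman filter, with
\[
\Psi_{k,-1}=\prod_{j=0}^k\varrho_j,\qquad\varrho_j=\frac1{1+P_j/\alpha^2},\qquad
P_{j+1}=\varrho_jP_j+\beta^{-2}.
\]
The map $P_j\mapsto P_{j+1}$ is increasing and bounded, so $P_j$ converges. The limit
$\varrho$ of $\varrho_j$ satisfies $(1-\varrho)^2=\varrho/(\alpha\beta)^2$. Every
admissible $\rho$ therefore obeys $\rho\ge\varrho\ge1-1/(\alpha\beta)$.
\end{proof}

\subsection{Existence of a Stable Filter}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Assume (i). Lemma~\ref{lem:alpha} gives \eqref{eq:alpha}, and for $W_j=I$ inequality
\eqref{eq:beta} holds with $\beta=1$. By Theorem~\ref{thm:rate}, the estimator that
is optimal for $W_j=I$ is exponentially stable. Unbiasedness and
Definition~\ref{def:stab} do not involve the true covariances, so (ii) holds.
Clearly (ii) implies (iii).

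Assume (iii), with bound $m$. By Lemma~\ref{lem:opt}, for each $t$ and each unit
vector $f$ there is a weight $\xi$ for $f^\top x_t$ with $\|\xi\|^2\le m$. By
\eqref{eq:dual}, every disturbed trajectory with $y_0=\dots=y_{t+L}=0$ then satisfies
\begin{equation}\label{eq:point}
|x_t|^2\le m\sum_{j=-1}^{t+L}|\nu_j|^2 .
\end{equation}
Take a noise-free trajectory on $[i,k+L]$, where $i=\max(k-M,0)$, and put
$Y=\sum_{j=i}^{k+L}|y_j|^2$. Let $\chi_j$ be scalars that vanish for $j<i$. The states
$\chi_jx_j$ and inputs $\chi_jd_j$ form a disturbed trajectory with zero output, for
\[
w_{j-1}=(\chi_j-\chi_{j-1})x_j,\qquad v_j=-\chi_jy_j ,
\]
where $w_{-1}$ means $\nu_{-1}$. With $\chi_j=1$ for $j\ge i$, \eqref{eq:point} gives
$|x_t|^2\le m(|x_i|^2+Y)$ for $i\le t\le k$. This settles the case $k<M$ of
\eqref{eq:D}. For $k\ge M$, take $\chi_j=\min((j-i)/M,1)$ for $j\ge i$. Then
\[
|x_k|^2\le\frac m{M^2}\sum_{t=i+1}^k|x_t|^2+mY
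\le\frac{m^2}M\big(|x_i|^2+Y\big)+mY .
\]
Any $M\ge4m^2$ gives \eqref{eq:D}.
\end{proof}

\subsection{Stability of the Optimal Filter}

We first note a consequence of regularity. There are constants $c_i$, independent of
$t$, such that
\begin{equation}\label{eq:top}
|\pi_{t-i}|\le c_i\|\pi\|_W\qquad(\pi\in\cP_t,\ i\ge0).
\end{equation}
This follows by induction on $i$, starting from $\lambda_{t+1}=0$. Regularity,
applied to $\pi^{<j+1}$, gives $|\mu_j|\le c(|\lambda_{j+1}|+\|\pi\|_W)$, and
$r_j=0$ gives $|\lambda_j|\le c|\pi_j|$. In particular, $\|\cdot\|_W$ is a norm on
$\cP_t$. Hence optimal weights are unique, and the $W$-orthogonal projection $\Pi_t$
of sequences onto $\cP_t$ is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
That (i) implies (ii) follows from Lemmas~\ref{lem:alpha} and~\ref{lem:beta} and
Theorem~\ref{thm:rate}.

\emph{Necessity.}
Assume (ii). Theorem~\ref{thm:exist} gives \eqref{eq:D}. By Lemmas~\ref{lem:alpha}(a)
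and~\ref{lem:beta}(b), it remains to prove \eqref{eq:beta}. Let $\xi$ be a parity
relation. For every integer $k$, put
\[
\varphi^k:=(I-\Pi_{k+L})\xi^{<k},\qquad\delta^k:=\xi^{<k+1}-\xi^{<k},\qquad
\iota^k:=\Pi_{k+L+1}\varphi^k .
\]
For $k\ge0$, the sequence $\xi^{<k}$ is a weight for $\lambda_k^\top x_k$, and
$\varphi^k$ is the optimal one. Stability therefore gives
\begin{equation}\label{eq:phik}
|\varphi^k_j|\le\kappa\rho^{k-j}|\lambda_k|,\qquad\|\varphi^k\|_W\le c|\lambda_k| .
\end{equation}
Also $\varphi^k=0$ for $k<0$ and for all large $k$. Since
$\cP_{k+L}\subset\cP_{k+L+1}$,
\begin{equation}\label{eq:step}
\varphi^{k+1}=(\varphi^k-\iota^k)+(I-\Pi_{k+L+1})\delta^k=\varphi^k+\delta^k-\pi^k ,
\end{equation}
where $\pi^k:=\iota^k+\Pi_{k+L+1}\delta^k\in\cP_{k+L+1}$. The first equality implies
\[
\|\varphi^{k+1}\|_W^2\le\|\varphi^k\|_W^2-\|\iota^k\|_W^2
+2\|\varphi^k\|_W\|\delta^k\|_W+\|\delta^k\|_W^2 .
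\]
Sum this over $k$, and use \eqref{eq:phik} and
$\sum_k\|\delta^k\|_W^2=\|\xi\|_W^2\le\|\xi\|\,\|\xi\|_W$. We get
$\sum_k\|\iota^k\|_W^2\le c\|\xi\|\,\|\xi\|_W$, and hence
\begin{equation}\label{eq:sumpi}
\sum_k\|\pi^k\|_W^2\le c\|\xi\|\,\|\xi\|_W .
\end{equation}

Fix $m\ge1$ with $\kappa\rho^m\le\frac12$. For $j\ge-1$, sum \eqref{eq:step} over
$j-L-1\le k<j+m$ and read off entry $j$. Since $\varphi^{j-L-1}$ has horizon $j-1$,
\[
\xi_j=\varphi_j^{j+m}+\sum_{k=j-L-1}^{j+m-1}\pi_j^k .
\]
In each term of the sum, $j$ lies within $m+L$ steps of the horizon $k+L+1$ of
$\pi^k$. So \eqref{eq:top} and \eqref{eq:phik} give
\[
|\xi_j|\le\tfrac12|\lambda_{j+m}|+c\sum_{k=j-L-1}^{j+m-1}\|\pi^k\|_W .
\]
Taking $\ell^2$ norms in $j$ and using \eqref{eq:sumpi}, we obtain
$\|\xi\|\le\frac12\|\xi\|+c(\|\xi\|\,\|\xi\|_W)^{1/2}$. This proves \eqref{eq:beta}.

\emph{Stability of the recursion.}
Assume (i), and let $\xi=\xi[t,a]$. By Lemma~\ref{lem:rec}(a) and \eqref{eq:apriori},
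$\|\xi\|\le c|a|$. Therefore
\[
|a_j|^2=|\lambda_j|^2+\|\xi^{<j}\|_W^2\le c|a|^2\qquad(0\le j\le t).
\]
So $T_k$, $K_k$ and all products $F_{t-1}\cdots F_j$ are bounded by one constant.

For $0\le j\le t-L-1$, let $h$ be a weight for $\lambda_j^\top x_j$ with
$\|h\|\le\alpha|\lambda_j|$. Then $\xi^{<j}-h\in\cP_{t-1}$, and
Lemma~\ref{lem:rec}(c) gives
\[
\|\xi^{<j}\|_W^2=\langle\xi,\xi^{<j}\rangle_W=\langle\xi,h\rangle_W
\le\alpha|a|\,|\lambda_j| .
\]
Let $N\ge1$ and $t\ge L+N$. Some $j\in[t-L-N,\,t-L-1]$ has
$|\lambda_j|\le cN^{-1/2}|a|$, and then $|a_j|\le cN^{-1/4}|a|$, with $c$ independent
of $N$. Since the products are bounded, $|a_{t-L-N}|\le cN^{-1/4}|a|$. For large $N$,
every product of $L+N$ consecutive $F_k$ thus has norm at most $\frac12$, which gives
the exponential bound. Finally, the optimal weight $\varphi$ for $f^\top x_k$ has
$\|\varphi\|\le c|f|$ and $\varphi^{<i}=\xi[i,a]$, with $|a|^2\le2\|\varphi\|^2$. So
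the gains in \eqref{eq:out} are bounded.

\emph{Input estimation.}
A weight $\varphi$ for $g^\top d_{k-1}$ satisfies
$g=-[G_{k-1}^\top\ \ H_{k-1}^\top]\varphi_{k-1}$. If the input estimator is
exponentially stable, these matrices therefore have bounded right inverses, which is
the stated condition.

Conversely, assume that condition. Choose a sequence supported at index $k-1$, with
$s_{k-1}=g$ and norm at most $c|g|$. Remove its residuals $r_{k-1}$ and $r_k$ by
Lemma~\ref{lem:alpha}(b). The result is a weight $h$ for $g^\top d_{k-1}$ with
$\|h\|\le c|g|$. By \eqref{eq:beta}, the optimal weight $\varphi=h-\Pi_{k+L}h$
satisfies $\|\varphi\|\le(1+\beta)\|h\|$. As above, $\varphi^{<k-1}=\xi[k-1,a]$ with
$|a|\le c|g|$. Its entries decay exponentially, by the bound on the products of the
$F_k$.
\end{proof}

\subsection{Decay of the Bias}

Part (a) of Theorem~\ref{thm:bias} is an energy bound in the spirit of the $H_\infty$
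bounds for least squares estimators in \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
(a) Write $W^{1/2}\xi=(W_j^{1/2}\xi_j)_j$, and let $\Gamma_t$ be the orthogonal
projection of $\ell^2$ onto $W^{1/2}\cP_t$. By \eqref{eq:b}, there is
$\omega\in\ell^2$ with $b^\top\pi_{-1}=\langle W^{1/2}\pi,\omega\rangle$ for all parity
relations. The increments $\Delta_t=(\Gamma_t-\Gamma_{t-1})\omega$ have horizon $t$
and satisfy $\sum_t\|\Delta_t\|^2\le\|\omega\|^2$.

Let $f$ be a unit vector. By Theorem~\ref{thm:exist}, there is a weight $h$ for
$f^\top x_k$ with $|h_j|\le\kappa\rho^{k-j}$. Every optimal weight has the form
$h-\pi$, with $\pi\in\cP_{k+L}$ and $W^{1/2}\pi=\Gamma_{k+L}W^{1/2}h$. Thus
\[
f^\top e_k=b^\top h_{-1}-\sum_{t=0}^{k+L}\langle W^{1/2}h,\Delta_t\rangle,
\quad\text{so}\quad
|e_k|\le c\rho^k|b|+c\sum_{t=0}^{k+L}\rho^{k-t}\|\Delta_t\| .
\]
The right side is square summable by Young's convolution inequality. If
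$b=P_0^{1/2}b'$, then \eqref{eq:b} holds with $c_b=|b'|$.

(b) Let $V_t:=\max\{|b^\top\pi_{-1}|^2:\pi\in\cP_t,\ \|\pi\|_W\le1\}$, which is finite
by regularity. Let $k\ge0$ and $\pi\in\cP_{k+L+1}$. Backward induction from
$\lambda_{k+L+2}=0$, using \eqref{eq:Rpos}, gives
$|\lambda_k|\le c\|\pi-\pi^{<k}\|_W$. The sequence $\pi^{<k}$ is the sum of
$\Pi_{k+L}\pi^{<k}$ and the optimal weight for $\lambda_k^\top x_k$. Therefore
\[
|b^\top\pi_{-1}|\le V_{k+L}^{1/2}\|\pi^{<k}\|_W+|e_k|\,|\lambda_k|
\le\big(V_{k+L}+c|e_k|^2\big)^{1/2}\|\pi\|_W .
\]
So $V_{k+L+1}\le V_{k+L}+c|e_k|^2$, and square summability implies \eqref{eq:b}.

(c) Given a nonzero $(\eta_k)\in\ell^2$, let $q_k=\sum_j2^{-|k-j|}|\eta_j|$. Then
$q\in\ell^2$, $q_k\ge|\eta_k|$ and $q_{k+1}/q_k\in[\frac12,2]$. Take
$A_k=q_{k+1}/q_k$, $C_k=R_k=P_0=1$ and $G_k=H_k=Q_k=S_k=0$. Condition \eqref{eq:D} is
immediate, and
\[
e_k=\frac{(q_k/q_0)\,b}{1+\sum_{j\le k}(q_j/q_0)^2}.
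\]
For large $b$, this is at least $q_k$ for all $k$.
\end{proof}

\section{Connection to existing literature}

\subsection{Special Case 1: The rank condition holds}\label{sec:ulise}

In this subsection we use the notation of \cite{YZF}. Let $L=0$, $S_k=0$,
$R_k\succeq\epsilon I$ and $\rk(C_{2,k}G_{2,k-1})=p-\rk H_{k-1}$. Suppose that the
nonzero singular values $\Sigma_k$ of $H_k$ are bounded away from zero. Started from
the optimal estimate of $x_0$, ULISE is the optimal estimator, by the global
optimality theorem of \cite{YZF}. Its error obeys
\[
\tilde x_k=(I-\overline K_kC_{2,k})\big(\hat A_{k-1}\tilde x_{k-1}+w_{k-1}
-G_{1,k-1}\Sigma_{k-1}^{-1}v_{1,k-1}\big)-\overline K_kv_{2,k}.
\]
For $k>j\ge0$, the transition matrix from $j$ to $k$ is the coefficient of $w_j$ in
$\tilde x_k$ times the bounded matrix $\hat A_j$. Also, the error covariance dominates
$\overline K_kR_{2,k}\overline K_k^\top$, so it bounds $\overline K_k$. Hence
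Definition~\ref{def:stab} is equivalent to bounded covariance together with uniform
exponential stability of the transition matrix. By Theorem~\ref{thm:stable},
\emph{ULISE has these two properties if and only if \eqref{eq:D} and \eqref{eq:C}
hold.}

The sufficient condition in the arXiv version of \cite{YZF} requires stabilizability
of $(\tilde A,\tilde Q^{1/2})$. In the time-invariant case, with
$E:=(C_2G_2)^\dagger C_2$, these matrices are
\[
\tilde A=(I-G_2E)\hat A+G_2E,\qquad\tilde Q=(I-G_2E)\hat Q(I-G_2E)^\top .
\]
Since $EG_2=I$, we have $E\tilde A=E$ and $E\tilde Q=0$. That condition thus fails for
every time-invariant system with $\rk H<p$, including those whose filter is stable.

\subsection{Special Case 2: Time-invariant systems}

Recall that a system is \emph{strongly detectable} if every noise-free trajectory with
zero output tends to zero. Let $W_k=W$ for $k\ge0$. Let $\mathcal U$ be the set of all
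$\lambda_0$ that begin an infinite sequence $\xi$ with $r=0$, $s=0$, $W\xi_j=0$ for
$j\ge0$, and $\xi_j\to0$.

\begin{cor}\label{cor:lti}
Let the system be time-invariant, with $R\succ0$ and $P_0\succeq0$. The optimal state
estimator exists and is exponentially stable for some delay if and only if
\begin{enumerate}[(i)]
\item the system is strongly detectable;
\item $\rk\left[\begin{bmatrix}A-zI&G\\C&H\end{bmatrix}\ \ W^{1/2}\right]=n+l$ for all
$z\in\mathbb C$ with $|z|=1$;
\item $\mathcal U\cap\ker P_0=\{0\}$.
\end{enumerate}
In this case, the delay $L=n-1$ suffices.
\end{cor}
\begin{proof}
Clearly \eqref{eq:D} implies (i). Assume (i). A noise-free trajectory with zero output
and $x_0=0$ has $x\equiv0$. Otherwise, a sum of its delayed copies, with recursively
chosen coefficients, would have zero output and not tend to zero. The zero-output
state trajectories are therefore linear functions of $x_0$. So they satisfy
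$|x_k|\le c|x_0|$, and $|x_M|\le\frac14|x_0|$ for some $M$.

Let $\cV_i$ be the space of states from which $i$ consecutive outputs can be made
zero. These spaces decrease and each determines the next, so $\cV_{n+1}=\cV_n$. If
$y_0=\dots=y_{k+n-1}=0$, then $x_k\in\cV_n$, and so $x_0,\dots,x_k$ extends to an
infinite zero-output trajectory. For general outputs and $k\le M$, first subtract a
trajectory that has the same outputs and depends linearly on them. This gives
\eqref{eq:D} with $L=n-1$.

If (ii) fails at $z$, take a nonzero $\xi_*$ whose transpose annihilates the matrix.
The entries $z^{-j}\xi_*$ have constant norm, zero residuals for $j\ge1$ and zero
variance. Adding \eqref{eq:C} for their real and imaginary parts, with $k\ge M$, gives
$1\le\frac12$. If (iii) fails, the corresponding sequence violates \eqref{eq:C} at an
index where $|\xi_k|$ is largest.

Conversely, assume (ii) and (iii). Extend a parity relation $\pi$ by zero to all
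integer indices, with $\pi_{-1}$ read as $(\lambda_0,0)$. By (ii) and Parseval's
identity, $\|\pi\|^2\le c(|\lambda_0|^2+\|\pi\|_W^2)$. If \eqref{eq:beta} failed, there
would be parity relations of norm one with $\|\pi\|_W\to0$. An entrywise limit of a
subsequence would be square summable and have
$0\ne\lambda_0\in\mathcal U\cap\ker P_0$. So \eqref{eq:beta} holds.
Lemma~\ref{lem:beta}(b) and Theorem~\ref{thm:stable} complete the proof.
\end{proof}

For $P_0\succ0$, condition (iii) is void. Conditions (i) and (ii) then correspond to
the steady-state conditions of \cite{YZF}, here without the rank assumption.

\subsection{Special Case 3: No unknown input}

For $G_k=H_k=0$ and $R_k\succeq\epsilon I$, Theorem~\ref{thm:stable} with $L=0$ is a
necessary and sufficient version of the Kalman filter stability theorem of \cite{AM}.
In the time-invariant case with $S=0$, the space $\mathcal U$ is the generalized left
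eigenspace of the uncontrollable modes of $(A,Q^{1/2})$ outside the unit circle.
Corollary~\ref{cor:lti} then combines the unit circle condition of \cite{dSGG} with
the condition on the prior in \cite{RQM}. Theorem~\ref{thm:bias} is a time-varying
analogue of the main result of \cite{RQM}, with square summability in place of
convergence.

\section{Illustrative Examples}

\subsection{Changing Rank and an Unexcited Mode}

Let $(a_k)$ and $(h_k)$ be bounded scalar sequences. Take $Q_k=0$, $S_k=0$,
$R_k=P_0=I$, and
\[
A_k=\begin{bmatrix}0&0&0\\1&0&0\\0&0&a_k\end{bmatrix},\quad
G_k=\begin{bmatrix}1\\0\\0\end{bmatrix},\quad
C_k=\begin{bmatrix}0&0&0\\0&1&1\\0&0&1\end{bmatrix},\quad
H_k=\begin{bmatrix}h_k\\0\\0\end{bmatrix}.
\]
The rank condition of \cite{YZF} fails whenever $h_{k-1}=0$, and $H_k^\dagger$ may be
unbounded. Without noise, $x_k$ is a fixed linear function of $(y_k,y_{k+1})$, so
\eqref{eq:D} holds with $L=1$. A parity relation has
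$\|\pi\|_W^2=|\lambda_0|^2+\sum_k|\mu_k|^2$. In components, it satisfies
\[
\lambda^1_{k+1}=-h_k\mu^1_k,\qquad\lambda^2_k=\mu^2_k,\qquad
a_k\lambda^3_{k+1}=\lambda^3_k-\mu^2_k-\mu^3_k .
\]
If $\inf_k|a_k|>1$, taking $\ell^2$ norms gives \eqref{eq:beta}. The optimal state and
input estimators are then exponentially stable for every $(h_k)$, although the third
state is unstable and receives no noise.

Now let $a_k\in\{\frac12,2\}$, with arbitrarily long runs of $\frac12$ that are
immediately followed by equally long runs of $2$. With $\mu=0$ and
$\lambda^1=\lambda^2=0$, the component $\lambda^3$ has a peak at each such junction,
which violates \eqref{eq:C}. The optimal estimator is therefore not exponentially
stable for any delay, although every frozen system satisfies
Corollary~\ref{cor:lti}(ii). For $L=1$, its bias is still square summable, by
Theorem~\ref{thm:bias}.

\subsection{Vanishing Measurement Noise}\label{sec:irregular}

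Let $A_k=C_k=P_0=1$, $G_k=H_k=Q_k=S_k=0$, $R_k=2^{-k}$ and $L=0$. The optimal estimate
is the mean of $\hat x_0,y_0,\dots,y_k$ with relative weights $1,1,2,\dots,2^k$. It is
exponentially stable with $\rho=\frac12$, yet the constant entries $\xi_j=(1,0)$
violate \eqref{eq:C}. So regularity cannot be removed from
Theorem~\ref{thm:stable}(ii).

\section{Conclusion}

For bounded time-varying systems with unknown inputs, uniform strong detectability
decides whether a stable unbiased filter with a given delay exists. Among regular
systems, which include all those with uniformly positive definite measurement noise,
uniform controllability on the unit circle then decides whether the optimal filter is
stable. The product of the two associated constants gives the worst-case time
constant, up to a factor that tends to one as $\beta\to\infty$. A characterization for
systems that are not regular, and the continuous-time case, are not treated here.

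\end{document}
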